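\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\mathrm p}
\newcommand{\bb}{\boldsymbol a}
\newcommand{\Scal}{\mathit{Scal}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Weighted extremal metrics on projective bundles]{An elementary proof of the
weighted Yau--Tian--Donaldson correspondence on admissible projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Maschler and T{\o}nnesen-Friedman related the existence of weighted extremal
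K\"ahler metrics on an admissible projective bundle to the sign of a function $F$ on
$(-1,1)$. We prove their main results using only the Calabi ansatz and integration by parts.
The key observation is that, for any metric of constant weighted scalar curvature in the
class, the momentum map of the circle action pushes the squared length of the generator
forward to a positive multiple of $F$. Hence $F$ is strictly positive. The argument does
not involve the Mabuchi energy, and the K\"ahler class need not be rational.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and Background}
Let $g$ be a K\"ahler metric on a compact complex $m$-manifold, $f$ a positive Killing
potential, and $\p\in\R$. The \emph{$(f,\p)$-scalar curvature} of $g$ is
\begin{equation}\label{scalfp}
\Scal_{f,\p}(g)=f^2\Scal(g)-2(\p-1)f\Delta_gf-\p(\p-1)|df|_g^2 .
\end{equation}
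The metric is \emph{$(f,\p)$-CSCK} if this function is constant, and
\emph{$(f,\p)$-extremal} if it is a Killing potential. For $\p=2m$, the first condition
says that $f^{-2}g$ is a conformally K\"ahler, Einstein--Maxwell metric \cite{am}.

Apostolov, Maschler and T{\o}nnesen-Friedman \cite{amt} studied these metrics on the
admissible bundles $M=P(E_0\oplus E_\infty)\to S$ of \cite{acgt}. Here $f=z+\bb$, where
$\bb>1$ and $z$ is the momentum map, with image $[-1,1]$, of the generator $K$ of the
natural circle action. In an admissible K\"ahler class $\Omega$, the Calabi ansatz turns the
extremal equation into a linear boundary value problem. Its solution consists of a function
$F_{\Omega,\bb,\p}$ on $[-1,1]$ and an affine function $A_1t+A_2$, and it defines a metric
when $F_{\Omega,\bb,\p}>0$ on $(-1,1)$.

The difficult direction is the converse, because a metric in $\Omega$ need not come from the
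ansatz. In the unweighted case, \cite{acgt} obtains it from the uniqueness of extremal
metrics and the lower bound for the Mabuchi energy. In the weighted case, \cite{amt} relies
on the lower bound which Lahdili \cite{lahdili2} proved by quantization. This requires
$\Omega$ to be rational and gives only $F_{\Omega,\bb,\p}\ge0$. Lahdili later treated
general weights \cite{lahdili3}. He then removed the rationality assumption and proved
uniqueness \cite{lahdili4}, by extending the convexity theorem of Berman--Berndtsson
\cite{bb} for weak geodesics. Strict stability inequalities follow from the coercivity
theorem of Apostolov--Jubert--Lahdili \cite{ajl}. All these routes pass through global
analysis on the space of K\"ahler metrics. We show that Stokes' theorem suffices.

\subsection{Main Results}
Throughout, $M$ is an admissible manifold over a CSCK base $S$, $\Omega$ is an admissible
K\"ahler class, $\bb>1$ and $\p\in\R$. The four statements below contain Theorems 1--4 of
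\cite{amt}, in the same order. The central ones are the obstruction in Theorem~\ref{B} and
the resulting correspondence in Theorem~\ref{C}.

\begin{thmA}[see Theorem~\ref{existence}]\label{A}
If the parameters of $\Omega$ are sufficiently small, then $\Omega$ contains an admissible
$(z+\bb,\p)$-extremal metric. If all the local factors of $S$ have nonnegative scalar
curvature, this holds for every $\Omega$.
\end{thmA}

The proof in \cite{amt} adapts the root counting of Hwang \cite{hwang} and Guan
\cite{guan}. We replace it by the convexity of a single function.

\begin{thmA}[see Theorem~\ref{obstruction}]\label{B}
The class $\Omega$, rational or not, contains a $(z+\bb,\p)$-CSCK metric if and only if
$A_1=0$ and $F_{\Omega,\bb,\p}>0$ on $(-1,1)$. In that case it contains an admissible one.
\end{thmA}

The reason is that every such metric $g$, with momentum map $z_g$ and volume form $d\mu_g$,
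satisfies
\begin{equation}\label{push}
C\int_{-1}^1\chi\,F_{\Omega,\bb,\p}\,dt=\int_M\chi(z_g)\,|K|_g^2\,d\mu_g
\qquad\text{for all }\chi\in C^\infty([-1,1]),
\end{equation}
where $C>0$ is a constant.

Now let $L$ be an ample line bundle with $c_1(L)$ a positive multiple of $\Omega$. We use
the definitions of \cite[\S3.3]{amt}, in which $\hat\beta_{\bb}$ denotes the lift of $K$ to
$L$ given by $z+\bb$. On admissible test configurations, $(M,L)$ is
\begin{itemize}
\item \emph{relative $(\hat\beta_{\bb},\p)$-K-semistable} if $F_{\Omega,\bb,\p}\ge0$ on
$(-1,1)$;
\item \emph{relative $(\hat\beta_{\bb},\p)$-K-stable} if $F_{\Omega,\bb,\p}>0$ on
$(-1,1)\cap\Q$;
\item \emph{analytically relative $(\hat\beta_{\bb},\p)$-K-stable} if
$F_{\Omega,\bb,\p}>0$ on $(-1,1)$.
\end{itemize}
One omits the word ``relative'' when, in addition, $A_1=0$. These names are motivated by the
computation of Donaldson--Futaki invariants in \cite[\S2.5]{amt}, which we neither use nor
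repeat.

\begin{thmA}\label{C}
With stability understood on admissible test configurations:
\begin{itemize}
\item If $(M,L)$ is analytically relative $(\hat\beta_{\bb},\p)$-K-stable, then $\Omega$
contains an admissible $(z+\bb,\p)$-extremal metric. This metric is $(z+\bb,\p)$-CSCK if
$(M,L)$ is analytically $(\hat\beta_{\bb},\p)$-K-stable.
\item If $\Omega$ contains a $(z+\bb,\p)$-CSCK metric, then $(M,L)$ is analytically
$(\hat\beta_{\bb},\p)$-K-stable, and in particular $(\hat\beta_{\bb},\p)$-K-semistable.
\end{itemize}
\end{thmA}

\begin{thmA}\label{D}
Let $M=P(\cO\oplus E)\to\Sigma$, with $E$ a line bundle of positive degree on a compact
curve $\Sigma$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Omega$ contains a $(z+\bb,4)$-CSCK metric (which can then be chosen
admissible);
\item[\rm(ii)] $(M,L)$ is $(\hat\beta_{\bb},4)$-K-stable on admissible test configurations;
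\item[\rm(iii)] $(M,L)$ is analytically $(\hat\beta_{\bb},4)$-K-stable on admissible test
configurations.
\end{enumerate}
\end{thmA}

The strict positivity in Theorems~\ref{B} and~\ref{C} was conjectured in \cite{amt}. It is
now within reach of the general theory of \cite{lahdili4,ajl}, so our contribution is the
proof and not the statement. Its main ingredient is also known: Lemma~\ref{invariance},
which says that two integrals depend only on the K\"ahler class, is a case of Lahdili's
\cite[Lemma~2]{lahdili3}, and for the first integral it goes back to Duistermaat--Heckman
\cite{dh}. We include a short proof. What we add is that this lemma, applied to all test
functions at once, yields \eqref{push}. The resulting formula is a counterpart of
Donaldson's integration by parts on toric manifolds \cite[\S3.3]{donaldson}, for metrics
with only a circle symmetry. Tian and Zhang \cite{tz} have recently discussed non-existence
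in an unweighted example where $F$ has a double zero; we have not compared their argument
with ours.

\subsection{Structure of the paper}
Section~\ref{s:admissible} recalls the Calabi ansatz, constructs $F_{\Omega,\bb,\p}$, and
proves the integral formula. Section~\ref{s:proofs} deduces the four theorems. Apart from
textbook K\"ahler geometry, the only facts quoted without proof are those on the ansatz in
Section~\ref{s:ansatz}. The appendix, which is not needed for the four theorems, extends the
obstruction to all $(z+\bb,\p)$-extremal metrics.

\section{Admissible manifolds and metrics}\label{s:admissible}

Our conventions are $\omega_g=g(J\cdot,\cdot)$, $d\mu_g=\omega_g^m/m!$,
$d^c\varphi=-d\varphi\circ J$ and $\Delta_g=d^*d$. A momentum map $z$ of $K$ satisfies
$\iota_K\omega_g=-dz$, that is, $K=J\grad_gz$.

\subsection{Admissible manifolds}
Let $S$ be a compact connected K\"ahler manifold covered by a product of simply connected
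K\"ahler manifolds $(S_j,\pm g_j,\pm\omega_j)$, $j\in\cA=\{1,\dots,N\}$, of complex
dimensions $d_j$ and constant scalar curvatures $\pm2d_js_j$. The signs allow $g_j$ to be
negative definite. Let $E_0,E_\infty\to S$ be projectively flat hermitian holomorphic
bundles of ranks $d_0+1$ and $d_\infty+1$, with
\[
\frac{c_1(E_\infty)}{d_\infty+1}-\frac{c_1(E_0)}{d_0+1}=\sum_{j\in\cA}[\omega_j/2\pi].
\]
Then $M=P(E_0\oplus E_\infty)$ is called \emph{admissible}.

Scalar multiplication on $E_0$ gives a circle action on $M$. Its generator $K$ vanishes
exactly on $e_0=P(E_0\oplus0)$ and $e_\infty=P(0\oplus E_\infty)$. The complement $M_0$ of
$e_0\cup e_\infty$ is a principal $\C^*$-bundle over $\hat S=P(E_0)\times_SP(E_\infty)$.
Besides the $S_j$, the manifold $\hat S$ has the local factors $\C P^{d_0}$ and
$\C P^{d_\infty}$, which may be points. We give them the Fubini--Study metrics $g_0$ and
$-g_\infty$ with $s_0=d_0+1$ and $s_\infty=-(d_\infty+1)$, and put
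$\hat\cA=\cA\cup\{0,\infty\}$.

\subsection{Admissible metrics}\label{s:ansatz}
Fix $x=(x_j)_{j\in\cA}$ with $0<|x_j|<1$ and $g_j/x_j$ positive definite. Set $x_0=1$,
$x_\infty=-1$ and
\[
p_c(t)=\prod_{j\in\hat\cA}(1+x_jt)^{d_j},\qquad
\sigma(t)=\sum_{j\in\hat\cA}\frac{2d_js_jx_j}{1+x_jt}.
\]
The Calabi ansatz on $M_0$ is
\begin{equation}\label{ansatz}
g=\sum_{j\in\hat\cA}\frac{1+x_jz}{x_j}g_j+\frac{dz^2}{\Theta(z)}+\Theta(z)\theta^2,\qquad
\omega=\sum_{j\in\hat\cA}\frac{1+x_jz}{x_j}\omega_j+dz\wedge\theta .
\end{equation}
Here $z\colon M\to[-1,1]$ is the fibrewise Fubini--Study momentum map, with
$z^{-1}(1)=e_0$ and $z^{-1}(-1)=e_\infty$, and $\theta$ is a connection form with
$\theta(K)=1$ and $d\theta=\sum_{j\in\hat\cA}\omega_j$. We need two standard facts; see
\cite[\S\S1.2--1.3]{acgt} for the first and \cite{acg,hs} for the second.

\smallskip
(a) For $\Theta=1-z^2$, \eqref{ansatz} extends to a K\"ahler metric $(g_c,\omega_c)$ on $M$.
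Its class $\Omega$ is the \emph{admissible class} with parameters $x$. More generally,
suppose that $\Theta\in C^\infty([-1,1])$ satisfies
\begin{equation}\label{Theta}
\Theta>0\ \text{ on }(-1,1),\qquad\Theta(\pm1)=0,\qquad\Theta'(\pm1)=\mp2 .
\end{equation}
Then \eqref{ansatz} extends to $M$ and, after pull-back by an equivariant diffeomorphism, is
a K\"ahler metric in $\Omega$. Such metrics are called \emph{admissible}.

\smallskip
(b) With $F=\Theta p_c$, the metric \eqref{ansatz} has $\Scal(g)=\sigma-F''/p_c$ and
$\Delta_gz=-F'/p_c$, as functions of $z$.

\smallskip
From \eqref{ansatz} we read off that $|K|_g^2=|dz|_g^2=\Theta(z)$. The volume form is
$p_c(z)\,\nu\wedge dz\wedge\theta$ for a volume form $\nu$ on $\hat S$, so there is a
constant $C>0$ such that
\begin{equation}\label{DH}
\int_M\phi(z)\,d\mu_{g_c}=C\int_{-1}^1\phi\,p_c\,dt
\end{equation}
for all continuous $\phi$. We introduce the weights
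\[
v(t)=(t+\bb)^{1-\p},\qquad w(t)=(t+\bb)^{-1-\p}.
\]
For any K\"ahler metric $g$ for which $K$ is Killing with momentum map $z$, the definition
\eqref{scalfp} becomes
\begin{equation}\label{weighted}
w(z)\Scal_{z+\bb,\p}(g)=v(z)\Scal(g)+2v'(z)\Delta_gz-v''(z)|K|_g^2 .
\end{equation}
For an admissible metric, (b) then gives
\begin{equation}\label{scal-adm}
\Scal_{z+\bb,\p}(g)=\Big(\frac vw\,\sigma-\frac{(vF)''}{wp_c}\Big)(z).
\end{equation}

\subsection{Admissible weighted extremal metrics}
In view of \eqref{Theta} and \eqref{scal-adm}, we look for a function $F$ and an affine
function $\ell(t)=A_1t+A_2$ such that
\begin{equation}\label{bvp}
(vF)''=wp_c\big((t+\bb)^2\sigma-\ell\big),\qquad F(\pm1)=0,\qquad F'(\pm1)=\mp2p_c(\pm1).
\end{equation}
This is the problem that defines $F_{\Omega,\bb,\p}$, $A_1$ and $A_2$ in \cite{amt}. It
makes sense for every $x\in(-1,1)^{\cA}$, including $x=0$.

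\begin{prop}\label{profile}
Problem \eqref{bvp} has a unique solution $(F,\ell)$, and
\begin{equation}\label{shape}
F=p_c\,(1-t^2)\big(1+(1-t^2)R\big)
\end{equation}
with $R$ smooth in $(x,t)\in(-1,1)^{\cA}\times[-1,1]$. If $x$ defines an admissible class
$\Omega$ and $F>0$ on $(-1,1)$, then $\Omega$ contains an admissible metric with
$\Scal_{z+\bb,\p}=\ell(z)$.
\end{prop}

\begin{proof}
The difference $(\tilde F,\tilde\ell)$ of two solutions satisfies
$(v\tilde F)''=-wp_c\tilde\ell$, with $\tilde F=\tilde F'=0$ at $\pm1$. Multiplying by
$\tilde\ell$ and integrating by parts gives $\int_{-1}^1\tilde\ell^2wp_c\,dt=0$. Hence
$\tilde\ell=0$, and then $\tilde F=0$.

For existence we correct the profile $F_c=(1-t^2)p_c$ of $g_c$. Put
\[
\kappa=\frac vw\Big(\sigma-\frac{(vF_c)''}{vp_c}\Big),
\]
so that $\Scal_{z+\bb,\p}(g_c)=\kappa(z)$. Up to functions smooth on
$(-1,1)^{\cA}\times[-1,1]$, each of the two terms in the bracket equals
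$\frac{2d_0(d_0+1)}{1+t}+\frac{2d_\infty(d_\infty+1)}{1-t}$. So $\kappa$ is smooth there.
Let $\ell$ be the orthogonal projection of $\kappa$ onto the affine functions in
$L^2([-1,1],wp_c\,dt)$; it depends smoothly on $x$. With $q=(\kappa-\ell)wp_c$, set
\[
H(t)=\int_{-1}^t(t-\tau)q(\tau)\,d\tau=\int_t^1(\tau-t)q(\tau)\,d\tau .
\]
The two integrals agree by the choice of $\ell$. They show that $H$ vanishes to order at
least $d_0+2$ at $-1$ and at least $d_\infty+2$ at $1$. By Taylor's formula,
$H=vp_c(1-t^2)^2R$ with $R$ smooth. Define $F$ by the first of the relations
\begin{equation}\label{H}
vF=vF_c+H,\qquad H''=(\kappa-\ell)wp_c .
\end{equation}
Then $F$ has the form \eqref{shape} and solves \eqref{bvp}.

If $F>0$ on $(-1,1)$, then $\Theta=F/p_c$ is smooth and satisfies \eqref{Theta}, by
\eqref{shape}. The last claim follows from (a) and \eqref{scal-adm}.
\end{proof}

From now on, $F=F_{\Omega,\bb,\p}$ and $\ell$ denote this solution.

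\subsection{An integral formula for invariant K\"ahler metrics}
Let $g$ be \emph{any} $K$-invariant K\"ahler metric in $\Omega$. Write
$\omega_g=\omega_c+dd^c\varphi$, where $\varphi$ is made $K$-invariant by averaging. By
Cartan's formula,
\[
z_g=z+d^c\varphi(K)
\]
is a momentum map of $K$ for $g$. Its critical points are the zeros of $K$, where
$z_g=z=\pm1$. Thus $z_g(M)=[-1,1]$, and
\begin{equation}\label{nonvanishing}
|K|_g^2>0\quad\text{on }z_g^{-1}\big((-1,1)\big).
\end{equation}
As in \cite{amt}, a $(z+\bb,\p)$-CSCK or $(z+\bb,\p)$-extremal metric in $\Omega$ is
understood to be $K$-invariant, with $f=z_g+\bb$.

\begin{lemma}[cf.\ {\cite[Lemma~2]{lahdili3}}]\label{invariance}
For $\phi\in C^\infty(\R)$, the integrals
\[
\cV(\phi)=\int_M\phi(z_g)\,d\mu_g,\qquad
\cS(\phi)=\int_M\big(\phi(z_g)\Scal(g)+\phi''(z_g)|K|_g^2\big)\,d\mu_g
\]
do not depend on $g$.
\end{lemma}

\begin{proof}
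We use the usual transgression argument for equivariant forms, as in \cite{ab}. Let
$\alpha$ be a closed $2$-form with $\iota_K\alpha=-dh$, and let $\eta$ be a $K$-invariant
$1$-form. Then $\alpha_s=\alpha+s\,d\eta$ and $h_s=h+s\,\eta(K)$ satisfy
$\iota_K\alpha_s=-dh_s$. Contracting $\eta\wedge\alpha_s^m=0$ with $K$ gives
$\eta(K)\alpha_s^m=m\,dh_s\wedge\eta\wedge\alpha_s^{m-1}$. Therefore
\[
\frac d{ds}\big(\phi(h_s)\alpha_s^m\big)
=m\,d\big(\phi(h_s)\,\eta\wedge\alpha_s^{m-1}\big),
\]
and $\int_M\phi(h_s)\alpha_s^m$ is independent of $s$ by Stokes' theorem.

Let $\rho_g$ be the Ricci form and $u=\log(\omega_g^m/\omega_c^m)$. We have
\[
\iota_K\rho_g=-\tfrac12d\Delta_gz_g,\qquad
\rho_g=\rho_{g_c}-\tfrac12dd^cu,\qquad
\Delta_gz_g=\Delta_{g_c}z-d^cu(K).
\]
The first two identities are standard. The third follows by applying $\mathcal L_{JK}$ to
$\omega_g^m=e^u\omega_c^m$, since $JK=-\grad_gz_g$ gives
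$\mathcal L_{JK}\omega_g^m=(\Delta_gz_g)\omega_g^m$, and likewise for $g_c$. For
$\varepsilon\in\R$, take
\[
\alpha=\omega_c+2\varepsilon\rho_{g_c},\qquad h=z+\varepsilon\Delta_{g_c}z,\qquad
\eta=d^c(\varphi-\varepsilon u).
\]
Comparing $s=0$ with $s=1$, we find that
\[
\frac1{m!}\int_M\phi(z_g+\varepsilon\Delta_gz_g)\,(\omega_g+2\varepsilon\rho_g)^m
\]
is independent of $g$. At $\varepsilon=0$ its value is $\cV(\phi)$, and its derivative is
$\int_M\big(\phi(z_g)\Scal(g)+\phi'(z_g)\Delta_gz_g\big)d\mu_g$. The latter equals
$\cS(\phi)$ by integration by parts.
\end{proof}

\begin{prop}\label{formula}
For every $K$-invariant K\"ahler metric $g$ in $\Omega$ and every
$\psi\in C^\infty([-1,1])$,
\begin{equation}\label{main}
\begin{split}
C\int_{-1}^1\psi''vF\,dt={}&\int_M(\psi''v)(z_g)\,|K|_g^2\,d\mu_g\\
&+\int_M(\psi w)(z_g)\big(\Scal_{z_g+\bb,\p}(g)-\ell(z_g)\big)\,d\mu_g .
\end{split}
\end{equation}
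\end{prop}

\begin{proof}
Insert \eqref{weighted} in the right-hand side and integrate the Laplacian term by parts.
The coefficient of $|K|_g^2$ becomes
\[
\psi''v+2(\psi v')'-\psi v''=(\psi v)''.
\]
So the right-hand side equals $\cS(\psi v)-\cV(\psi w\ell)$, where the two functions are
extended smoothly to $\R$. By Lemma~\ref{invariance}, we may compute it with $g=g_c$. By
\eqref{DH} and \eqref{H}, and because $H=H'=0$ at $\pm1$, it is
\[
C\int_{-1}^1(\psi''vF_c+\psi H'')\,dt=C\int_{-1}^1\psi''(vF_c+H)\,dt
=C\int_{-1}^1\psi''vF\,dt.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Existence of admissible weighted extremal metrics}
The scalar curvature of $S_j$ has the sign of $s_jx_j$. Theorem~\ref{A} therefore follows
from Proposition~\ref{profile} and the next result.

\begin{thm}\label{existence}
If $s_jx_j\ge0$ for all $j\in\cA$, or if $x$ is sufficiently close to $0$, then $F>0$ on
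$(-1,1)$.
\end{thm}

\begin{proof}
Assume first that $s_jx_j\ge0$ for $j\in\cA$. This inequality always holds for
$j=0,\infty$. Since
\[
\frac{d^2}{dt^2}\,\frac{(t+\bb)^2}{1+x_jt}=\frac{2(1-x_j\bb)^2}{(1+x_jt)^3}\ge0,
\]
the function $Q=(t+\bb)^2\sigma-\ell$ is convex on $(-1,1)$. The function $G=vF$ satisfies
$G''=wp_cQ$. By \eqref{shape}, it vanishes at $\pm1$ and is positive at all nearby interior
points.

Suppose $G(\zeta)\le0$ for some $\zeta\in(-1,1)$. Then $G$ has positive local maxima at
points $t_1\in(-1,\zeta)$ and $t_2\in(\zeta,1)$. At these points $Q\le0$, so $Q\le0$ on
$[t_1,t_2]$ by convexity. Thus $G$ is concave on $[t_1,t_2]$, which forces $G(\zeta)>0$, a
contradiction.

This applies in particular at $x=0$. There $1+(1-t^2)R$ is thus positive on the compact
interval $[-1,1]$, and by continuity it stays positive for $x$ near $0$.
\end{proof}

\subsection{The obstruction to weighted CSCK metrics}

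\begin{thm}\label{obstruction}
Let $g$ be a $K$-invariant K\"ahler metric in $\Omega$ with
$\Scal_{z_g+\bb,\p}(g)=\tilde\ell(z_g)$ for some affine function $\tilde\ell$. Then
$\tilde\ell=\ell$, formula \eqref{push} holds, and $F>0$ on $(-1,1)$.
\end{thm}

\begin{proof}
With $\psi=\tilde\ell-\ell$, formula \eqref{main} reads
$0=\int_M(w\psi^2)(z_g)\,d\mu_g$, so $\tilde\ell=\ell$. Hence the last term of \eqref{main}
vanishes for all $\psi$. Every smooth $\chi$ has the form $\psi''v$, so \eqref{push} holds.

Let $I\subset(-1,1)$ be a compact interval. By \eqref{nonvanishing}, there is $\delta>0$
with $|K|_g^2\ge\delta$ on the compact set $z_g^{-1}(I)$. For smooth $\chi\ge0$ supported
in $I$, formula \eqref{push}, Lemma~\ref{invariance} and \eqref{DH} give
\[
C\int_{-1}^1\chi F\,dt\ \ge\ \delta\,\cV(\chi)=\delta\,C\int_{-1}^1\chi\,p_c\,dt .
\]
Thus $F\ge\delta p_c>0$ in the interior of $I$.
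\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $\Omega$ contains a $(z+\bb,\p)$-CSCK metric, Theorem~\ref{obstruction} with
$\tilde\ell$ constant gives $A_1=0$ and $F>0$ on $(-1,1)$. Conversely, under these two
conditions Proposition~\ref{profile} provides an admissible metric with
$\Scal_{z+\bb,\p}=A_2$.
\end{proof}

\subsection{The Yau--Tian--Donaldson type correspondence}

\begin{proof}[Proof of Theorem~\ref{C}]
By the definitions of stability, the first item is the last claim of
Proposition~\ref{profile}, and the second follows from Theorem~\ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Theorem~\ref{B} gives (i)$\Leftrightarrow$(iii), and (iii)$\Rightarrow$(ii) is clear. We
assume (ii) and prove (iii).

Here $p_c=1+xt$ and $\sigma=2sx/(1+xt)$, with $0<x<1$. By Gauss--Bonnet,
$s=2(1-\operatorname{genus}\Sigma)/\deg E$ is rational. So is $x$, because
$(1+x)/(1-x)$ is the ratio of the degrees of $L$ on $e_0$ and $e_\infty$. With $y=t+\bb$,
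$\p=4$ and $A_1=0$, the equation in \eqref{bvp} is
\[
y^2F''-6yF'+12F=2sx\,y^2-A_2\big(xy+1-x\bb\big).
\]
The operator on the left sends $y^k$ to $(k-3)(k-4)y^k$. Hence $F$ is a polynomial of degree
at most $4$, and comparing the coefficients of $y^2$, $y$ and $1$ gives
\begin{equation}\label{relations}
F''(-\bb)=2sx,\qquad 2xF(-\bb)=(1-x\bb)F'(-\bb).
\end{equation}

By (ii), $F\ge0$ on $(-1,1)$. If (iii) fails, $F$ therefore has an irrational double root
$\zeta\in(-1,1)$, and $F=\lambda(1-t^2)(t-\zeta)^2$ for a constant $\lambda$. The boundary
conditions say that $\lambda(1\mp\zeta)^2=1\pm x$, so
\[
\lambda=\frac1{1+\zeta^2},\qquad x=\frac{-2\zeta}{1+\zeta^2}.
\]
The second relation in \eqref{relations} now factors as
\[
(\bb+\zeta)(1+\bb\zeta)\big((\bb+\zeta)^2+\bb^2-1\big)=0 .
\]
As $\bb>1$, we get $\bb=-1/\zeta$. The first relation then becomes
\[
2s=\zeta-7\zeta^{-1}+6\zeta^{-3}.
\]
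But $\zeta$ is an irrational root of $xt^2+2t+x\in\Q[t]$, so its Galois conjugate
$\zeta^{-1}$ satisfies this relation too. Subtracting the two gives
$(\zeta-\zeta^{-1})(6\zeta^2+6\zeta^{-2}-2)=0$, which is impossible for $0<|\zeta|<1$.
\end{proof}

\appendix
\section{Arbitrary weighted extremal metrics}

The same method gives the converse to the relative statement in Theorem~\ref{C}.

\begin{prop}\label{extremal}
If $\Omega$ contains a $(z+\bb,\p)$-extremal metric $g$, then $F>0$ on $(-1,1)$.
\end{prop}

\begin{proof}
The function $h=\Scal_{z_g+\bb,\p}(g)$ enters \eqref{main} only through its integrals
against functions of $z_g$. So the proof of Theorem~\ref{obstruction} applies once we find
an affine function $\tilde\ell$ with
\begin{equation}\label{average}
\int_M\chi(z_g)\,h\,d\mu_g=\cV(\chi\tilde\ell)\qquad\text{for all smooth }\chi .
\end{equation}

The vector field $X=J\grad_gh$ is real holomorphic and commutes with $K$. For $s\in[0,1]$,
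consider the K\"ahler form $\omega_s=\omega_g-s\,dd^c\varphi$, which equals $\omega_c$ at
$s=1$, and the $K$-invariant functions
\[
z_s=z_g-s\,d^c\varphi(K),\qquad h_s=h-s\,d^c\varphi(X),\qquad k_s=s\,d\varphi(X).
\]
Cartan's formula gives $\iota_X\omega_s=-dh_s-d^ck_s$, that is,
$X=J\grad_sh_s-\grad_sk_s$. Put $P_s=\chi(z_s)h_s$. Then
\[
\frac d{ds}\int_MP_s\,d\mu_s=\int_M\Big(P_s\Delta_s\varphi-\langle dP_s,d\varphi\rangle_s
-\chi(z_s)\,d\varphi(J\grad_sk_s)\Big)d\mu_s .
\]
The first two terms cancel after integration. The third integrates to zero, because the
hamiltonian vector field $J\grad_sk_s$ preserves both $d\mu_s$ and $z_s$. So the left-hand
side of \eqref{average} equals $\int_M\chi(z)h_1\,d\mu_{g_c}$.

On $M_0$, both $\theta$ and $X$ are invariant under $K$ and $JK$. Hence $b_1=\theta(X)$ is
a function on $\hat S$. Moreover
\[
dh_1(JK)=-g_c(X,K)=-(1-z^2)\,b_1=b_1\,dz(JK),
\]
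so $b_0=h_1-b_1z$ is also a function on $\hat S$. Let $\bar b_0,\bar b_1$ be their averages
with respect to $\nu$. Since $d\mu_{g_c}=p_c(z)\,\nu\wedge dz\wedge\theta$, formula
\eqref{average} holds with $\tilde\ell(t)=\bar b_1t+\bar b_0$.
\end{proof}

\begin{remark}
The special form of $v$ and $w$ matters only for Theorems~\ref{A} and~\ref{D}. The other
arguments apply to any smooth positive weights on $[-1,1]$, if one takes \eqref{weighted} as
the definition of the weighted scalar curvature and writes $v/w$ for $(t+\bb)^2$ in
\eqref{bvp}. For $v=w=1$ they reprove the criterion in \cite[Theorem~2]{acgt}: an admissible
class contains an extremal metric if and only if its extremal polynomial is positive on
$(-1,1)$.
\end{remark}

\end{document}
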